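\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp bounds for the probability that a random subtree is spanning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C05; 05C35; 05C80}
\keywords{subtrees, spanning trees, minimum degree, random graphs, effective resistance}

\begin{abstract}
Let $P(G)$ be the probability that a uniformly random subtree of a graph $G$ is spanning. We prove that $P(G)\ge(\delta/(\delta+1))^n$ for every connected graph with $n$ vertices and minimum degree $\delta$. This is sharp up to a factor $e^2$ whenever $n\ge2\delta$. We then determine $\log P(G)$ for every connected graph up to a factor $1+O(1/\delta)$, and deduce the optimal constant in Wagner's lower bound for graphs of linear minimum degree. For the random graph $G(n,p)$, we show that $\log P(G)\sim-1/(ep)$ all the way down to the connectivity threshold. We also find the second term, which shows that the formula $P(G)\sim e^{-1/(ep)}$ breaks down precisely at $p\asymp n^{-1/2}$.
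\end{abstract}

\maketitle

\section{Introduction}

Random subtrees were first investigated by Jamison~\cite{Jam}, for host graphs that are themselves trees. Chin, Gordon, MacPhee and Vincent~\cite{CGMV} extended the subject to general graphs, and asked how the edge density affects the chance that a random subtree contains every vertex.

For a simple graph $G$ with $n\ge2$ vertices, let $s_k(G)$ count its $k$-vertex subgraphs that are trees. We write $\tau(G)=s_n(G)$ and $s(G)=\sum_k s_k(G)$, so that the probability in question is
$$P(G)=\frac{\tau(G)}{s(G)}.$$
The degree of a vertex $v$ is denoted by $d(v)$, and the minimum degree by $\delta$.

\medskip

Wagner~\cite{Wag} proved that connected graphs with $\delta\ge\alpha n$ satisfy
\begin{equation}\label{eq:wagner}
P(G)\ge e^{-1/\alpha-c(\alpha)/n}.
\end{equation}
He also showed that $P(G(n,p))\to e^{-1/(ep_\infty)}$ in probability if $p\to p_\infty>0$, and that for every $p$ one has $P(G(n,p))\le e^{-c/p}$ with high probability, where $c>0$ is a small constant. He suggested that every $c<1/e$ might be admissible.

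More recently, Wagner and Wang~\cite{WW} showed that for $\delta\ge\alpha n$ the number of vertices missed by a random subtree is asymptotically Poisson with mean $s_{n-1}(G)/s_n(G)$. For such graphs, this mean can be evaluated from the local limit theorem of Hladk\'y, Nachmias and Tran~\cite{HNT}. The maximum of $P(G)$ is known as well. Chen, Jin, Li and Ma~\cite{CJLM} (see also~\cite{CJW}) proved that $s_k(G)/s_k(K_n)$ is nonincreasing in $k$, which implies $P(G)\le P(K_n)$.

The lower bounds and asymptotic formulas just mentioned require the minimum degree to be linear in $n$. Our first theorem removes this assumption from~\eqref{eq:wagner}, along with the error term.

\begin{theo}\label{thm:all}
Every connected graph $G$ with $n$ vertices and minimum degree $\delta$ satisfies
$$P(G)\ge\Big(\frac{\delta}{\delta+1}\Big)^n>e^{-n/\delta}.$$
For all $n\ge2\delta$, we have $P(K_{\delta,n-\delta})\le e^2(\delta/(\delta+1))^n$.
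\end{theo}

Next, we give an asymptotic formula that needs no density, regularity or expansion. Writing $w\sim v$ for adjacency, set
$$b(v)=\sum_{w\sim v}\frac1{d(w)},\qquad B(G)=\sum_v\frac{e^{-b(v)}}{d(v)}.$$

\begin{theo}\label{thm:formula}
For every connected graph $G$ we have, with an absolute implied constant,
$$\log\frac1{P(G)}=\big(1+O(1/\delta)\big)B(G).$$
\end{theo}

The order of the error term is optimal: for fixed $\delta$ and $n\to\infty$, the graph $K_{\delta,n-\delta}$ has $B\sim n/\delta$ and $\log(1/P)\sim n\log(1+1/\delta)$. For $\delta\ge\alpha n$, the formula with error $o(1)$ can be obtained from~\cite{WW} and~\cite{HNT}.

Theorem~\ref{thm:formula} allows us to find the best constant in~\eqref{eq:wagner}. For $0<\alpha<1$, put
$$f_\alpha(x)=\frac{1-x}{\alpha}\,e^{-x-1+x/\alpha}+x\,e^{-x-(1-x)/\alpha},\qquad F(\alpha)=\max_{0\le x\le\alpha}f_\alpha(x).$$

\begin{theo}\label{thm:optimal}
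There is an absolute constant $C$ such that every connected graph with $n$ vertices and $\delta\ge\alpha n$ satisfies
$$P(G)\ge e^{-F(\alpha)-C/(\alpha^2n)}.$$
For all $n>\delta\ge1$, some connected graph with $n$ vertices and minimum degree $\delta$ has $\log(1/P(G))=(1+O(1/\delta))F(\delta/n)$. In particular, $F(\alpha)$ cannot be replaced by a smaller number for any $\alpha$.
\end{theo}

For instance, $F(1/2)=0.752\ldots$, where~\eqref{eq:wagner} has the exponent $2$.

For random graphs we obtain the following. We write $X_n=O_p(a_n)$ if $X_n/a_n$ is bounded in probability, and $X_n=o_p(a_n)$ if it tends to $0$ in probability.

\begin{theo}\label{thm:gnp}
Let $G=G(n,p)$, where $p$ may depend on $n$.
\begin{enumerate}
\item[(i)] If $p\ge\frac{\log n}{2n}$, then on the event that $G$ is connected,
$$\log\frac1{P(G)}=\frac1{ep}+O_p\Big(\frac1{np^2}\Big).$$
\item[(ii)] If $np/\log n\to\infty$ and $p\le n^{-1/3}$, then
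$$\log\frac1{P(G)}=\frac1{ep}+\frac{2+o_p(1)}{enp^2}.$$
\end{enumerate}
\end{theo}

For $p<\frac{\log n}{2n}$, the graph is disconnected with high probability, so that $P(G)=0$. Hence (i) confirms that every $c<1/e$ is admissible in Wagner's upper bound, and that no $c>1/e$ is. Moreover, if $np/\log n\to\infty$ and $np^2\to\lambda\in[0,\infty]$, then
$$e^{1/(ep)}P(G(n,p))\overset{p}{\to}e^{-2/(e\lambda)}.$$

Theorem~\ref{thm:all} is proved in Section~\ref{sec:extend}. Section~\ref{sec:leaves} estimates the probability that a vertex is a leaf of a random spanning tree. Theorems~\ref{thm:formula} and~\ref{thm:optimal} follow in Section~\ref{sec:mindeg}, and Theorem~\ref{thm:gnp} in Section~\ref{sec:random}. The last section contains corollaries, among them a conjecture of Chin et al.\ for graphs of minimum degree at least $3$.

\section{Graphs with given minimum degree}\label{sec:extend}

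In Sections~\ref{sec:extend}--\ref{sec:mindeg}, $G$ is connected, its vertex set $V$ carries a fixed linear order, and all implied constants are absolute.

The double counting in~\cite{Wag} attaches missing vertices as leaves, which is inefficient if many of their neighbours are missing too. We make use of those neighbours instead. Let $S$ be a subtree, and let $v\notin S$ have a neighbour in $S$, the first such neighbour being $u$. Each neighbour $w$ of $v$ defines an \emph{extension of $S$ at $v$}:
\begin{itemize}
\item if $w\in S$, add the edge $vw$;
\item if $w\notin S$, add the edges $uv$ and $vw$, and call $w$ the \emph{companion} of $v$.
\end{itemize}
There are exactly $d(v)$ extensions. If $|S|\ge2$, then $S$ is recovered from $v$ and the extension by deleting $v$ and any leaf adjacent to it.

\begin{lemma}\label{lem:product}
We have $s(G)-n\le\tau(G)\prod_v(1+1/d(v))$.
\end{lemma}

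\begin{proof}
Start from a subtree $S$ with $|S|\ge2$, and repeat the following step until the tree is spanning. Take the first vertex $v$ outside the current tree that has a neighbour in it, call $v$ a \emph{pivot}, and pass to a uniformly random extension at $v$. The \emph{outcome} is the pair $(T,I)$ consisting of the final tree and the set of pivots.

Every added edge is incident with a pivot, and no edge of $S$ is. Thus the edges of $T-I$ are exactly those of $S$, and the outcome determines $S$. It also determines each step. Indeed, the pivot $v$ is attached by the unique edge of $T$ between $v$ and the current tree. Its companion, if there is one, is the only $T$-neighbour of $v$ that lies neither in the current tree nor in $I$, because all vertices attached to $v$ in later steps are pivots.

Hence each outcome arises from a single $S$, and has probability $\prod_{v\in I}1/d(v)$. The probabilities add up to $1$ for each $S$, so
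\begin{equation}\label{eq:outcomes}
s(G)-n=\sum_{\text{outcomes }(T,I)}\ \prod_{v\in I}\frac1{d(v)}.
\end{equation}
Extending the sum to all pairs of a spanning tree $T$ and a set $I\subseteq V$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Every subtree lies in a spanning tree, and a spanning tree has at most $2^n$ subtrees. This settles the case $\delta=1$.

For $\delta\ge2$, give each pair $(T,I)$ the weight $\delta^{-|I|}$. The total weight is $\tau(G)(1+1/\delta)^n$. By~\eqref{eq:outcomes}, it suffices to find pairs of total weight at least $n$ that are not outcomes.

\medskip

Suppose that $\delta\ge3$. Since $P(K_4)=16/38>(3/4)^4$, we may assume $n\ge5$. For each vertex $u$, there are at least $\delta$ subtrees in which $u$ has degree at least $3$. If $d(u)\ge4$, take the stars at $u$ with $d(u)-1$ edges. If $d(u)=3$, take the extensions of the full star at $u$ at some further vertex.

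Fix $\delta$ such subtrees, choose one of them, $S$, uniformly at random, and run the process from $S$. Let $T$ be the final tree, and let $I$ consist of $u$ and the pivots. A pivot has at most two $T$-neighbours outside $I$, whereas $u$ has at least three. So $(T,I)$ is not one of the outcomes in~\eqref{eq:outcomes}, and it determines $u$. It also determines $S$, whose edges are those of $T-(I\setminus\{u\})$, and hence the entire run. Its probability is therefore at most $\delta^{-|I|}$. Thus each of the $n$ vertices $u$ provides new pairs of total weight at least $1$.

\medskip

Now let $\delta=2$. A pair is not an outcome if $I$ is a vertex cover of $T$, or if two components of $T-I$ contain edges. The total weight $W(H)$ of the vertex covers of a forest $H$ is at least $1$. This is clear if $H$ has no edges, and follows by induction from $W(H)=\frac12W(H-x)+\frac12W(H-x-y)$, where $x$ is a leaf with neighbour $y$. So we are done if $\tau(G)\ge n$, and in particular if $G$ is a cycle.

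Otherwise, $G$ contains two cycles with at most one common vertex, or three internally disjoint paths with the same ends. In both cases $\tau(G)\ge8$, so we may assume $n\ge9$. If $T$ contains a path with five vertices, the sets $I$ that meet this path exactly in its middle vertex have total weight $\frac12(\frac32)^{n-5}$. If not, two vertices cover all edges of $T$, and the sets containing both have total weight $\frac14(\frac32)^{n-2}\ge\frac12(\frac32)^{n-5}$. Since $4(\frac32)^{n-5}\ge n$ for $n\ge9$, the lower bound is proved.

\medskip

Finally, put $N=n-\delta$ and recall that $\tau(K_{\delta,j})=\delta^{j-1}j^{\delta-1}$. Counting only the subtrees that contain the class of size $\delta$, we get
$$\frac1{P(K_{\delta,N})}\ge\sum_{j}\binom Nj\delta^{j-N}\Big(\frac jN\Big)^{\delta-1}=\Big(1+\frac1\delta\Big)^N\Ex\Big(\frac JN\Big)^{\delta-1},$$
where $J\sim\operatorname{Bin}(N,\delta/(\delta+1))$. By Jensen's inequality, this is at least $(1+1/\delta)^{n-2\delta+1}\ge e^{-2}(1+1/\delta)^n$.
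\end{proof}

We will also need two bounds on the probability that a given vertex is missed.

\begin{lemma}\label{lem:missing}
Let $0<x\le1$, and choose a subtree $S$ with probability proportional to $x^{n-|S|}$. Then $\Prob(r\notin S)\le4x/\delta$ for every vertex $r$.
\end{lemma}

\begin{proof}
There are at least $\delta n/2$ edges, so $\Prob(|S|=1)\le2x/\delta$. For each $S$ with $|S|\ge2$ and $r\notin S$, fix a vertex $v$ adjacent to $S$ that is closer to $r$ in $G$ than every vertex of $S$. There are at least $\delta$ extensions of $S$ at $v$, each at least $1/x$ times as likely as $S$.

A given tree $S'$ arises in this way from at most two trees $S$. Indeed, a vertex $z$ of $S'$ closest to $r$ must be $v$ or its companion, so $v$ is either $z$ or the only neighbour of $z$ in $S'$. Hence $\Prob(|S|\ge2,\ r\notin S)\le2x/\delta$.
\end{proof}

For a set $U$ of vertices, let $N(U)$ be the number of subtrees that contain $U$.

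\begin{lemma}\label{lem:conditional}
Let $v\notin U$ have a neighbour in $U$. Let $N_k$ be the number of subtrees that contain $U$ and exactly $k$ neighbours of $v$, but not $v$. Then
$$\sum_{k=1}^{d(v)}k\,2^{d(v)-k}N_k\le N(U\cup\{v\}).$$
In particular, a uniformly random subtree containing $U$ misses $v$ with probability at most $1/(d(v)+1)$.
\end{lemma}

\begin{proof}
Given a tree $S$ counted by $N_k$, join $v$ to one of its $k$ neighbours in $S$ and to any subset of its neighbours outside $S$. We recover $S$ by deleting $v$ and taking the component that contains $U$. This proves the inequality. The last statement follows since $k2^{d-k}\ge k(d-k+1)\ge d$ for $1\le k\le d$.
\end{proof}

\section{Leaves of random spanning trees}\label{sec:leaves}

Let $\ell(v)$ be the probability that $v$ is a leaf of a uniformly random spanning tree $T$ of $G$. Deleting the leaf shows that
\begin{equation}\label{eq:leafratio}
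\frac{\tau(G-v)}{\tau(G)}=\frac{\ell(v)}{d(v)}.
\end{equation}
Weighting each leaf by $1/d(v)$, as in~\cite{WW}, also yields an upper bound for $P(G)$.

\begin{lemma}\label{lem:jensen}
If $n\ge3$, then $\log(1/P(G))\ge\sum_v\ell(v)\log(1+1/d(v))$.
\end{lemma}

\begin{proof}
Deleting a set $M$ of leaves from a spanning tree leaves a subtree, and each subtree on $V\setminus M$ is obtained at most $\prod_{v\in M}d(v)$ times. Hence
$$\frac{s(G)}{\tau(G)}\ge\Ex\prod_{v\text{ leaf of }T}\Big(1+\frac1{d(v)}\Big),$$
and Jensen's inequality applies.
\end{proof}

One expects that $\ell(v)\approx e^{-b(v)}$. For dense graphs, this is part of the local limit theorem in~\cite{HNT}. For large minimum degree, it agrees with the coupling of $T$ and the random $1$-out graph due to M\'esz\'aros and Peled~\cite{MP}. We need a smaller error than these results provide. The idea of combining a lower bound on resistances with Foster's theorem is taken from Nachmias and Peres~\cite{NP}.

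Let $L$ be the Laplacian of $G$ and $L^+$ its pseudoinverse. We use the following standard facts, see~\cite[Chapters 2 and 4]{LP}. The effective resistance $R(u,v)=(\one_u-\one_v)^\top L^+(\one_u-\one_v)$ is a metric, it satisfies
$$R(u,v)=\max_{g}\big(2(g(u)-g(v))-g^\top Lg\big),$$
and its sum over all edges is $n-1$ (Foster's theorem). The edges of $T$ form a determinantal process whose kernel is the projection matrix $Y(uv,u'v')=(\one_u-\one_v)^\top L^+(\one_{u'}-\one_{v'})$. Consequently~\cite[Theorem 7]{HKPV}, the number of edges of $T$ in a given set is distributed as a sum of independent Bernoulli variables, whose parameters are the eigenvalues of the corresponding principal submatrix of $Y$.

For the edges at $v$, this submatrix is indexed by the neighbours of $v$, and
$$Y_v(w,w')=\tfrac12\big(R(v,w)+R(v,w')-R(w,w')\big)\ge0.$$
Its rows sum to $1$, because $\sum_{w\sim v}(\one_v-\one_w)=L\one_v$. Let $\lambda_1,\dots,\lambda_{d(v)-1}\in[0,1]$ be its eigenvalues on the vectors with sum zero. On these vectors, its quadratic form is that of $L^+$. We have
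\begin{equation}\label{eq:eigen}
\ell(v)=\prod_i(1-\lambda_i),\qquad \mu(v):=\sum_i\lambda_i=\sum_{w\sim v}R(v,w)-1.
\end{equation}

Put $\rho(v)=1/(d(v)+1)$. For $u\ne v$, the function $g=\rho(u)\one_u-\rho(v)\one_v$ satisfies $g^\top Lg\le\rho(u)+\rho(v)$. Therefore
$$\eps(u,v):=R(u,v)-\rho(u)-\rho(v)\ge0.$$
We abbreviate
$$\eps(v)=\sum_{w\sim v}\eps(v,w),\qquad b_2(v)=\sum_{w\sim v}\frac1{d(w)^2},\qquad h=\sum_v\frac1{d(v)},\qquad h_2=\sum_v\frac1{d(v)^2}.$$
Then~\eqref{eq:eigen} and Foster's theorem give
\begin{equation}\label{eq:foster}
\mu(v)=\eps(v)-\rho(v)+\sum_{w\sim v}\rho(w),\qquad \sum_v\eps(v)=2\sum_v\rho(v)-2\le2h.
\end{equation}

\begin{lemma}\label{lem:leaf}
For every vertex $v$,
$$e^{-b(v)}-2\eps(v)-\frac{b(v)}{d(v)}-b_2(v)\le\ell(v)\le\exp\Big(\rho(v)-\sum_{w\sim v}\rho(w)\Big).$$
\end{lemma}

\begin{proof}
The upper bound follows from $\ell(v)\le e^{-\mu(v)}$ and~\eqref{eq:foster}. Since $0\le e^{-\lambda}-(1-\lambda)\le\lambda^2/2$ and $\mu(v)\le b(v)+\eps(v)$, we also have
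$$\ell(v)\ge e^{-\mu(v)}-\frac12\sum_i\lambda_i^2\ge e^{-b(v)}-\eps(v)-\frac12\sum_i\lambda_i^2.$$
Write $R_w=R(v,w)$. For $w\ne w'$, the inequality $\eps(w,w')\ge0$ yields
$$Y_v(w,w')\le\rho(v)+\tfrac12\big(\eps(v,w)+\eps(v,w')\big).$$
The off-diagonal entries in row $w$ are nonnegative and sum to $1-R_w$. Thus
$$1+\sum_i\lambda_i^2=\sum_{w,w'}Y_v(w,w')^2\le\sum_{w\sim v}\Big(R_w^2+(1-R_w)\big(R_w-\rho(w)\big)\Big).$$
By~\eqref{eq:eigen} and~\eqref{eq:foster}, it follows that
$$\sum_i\lambda_i^2\le\eps(v)-\rho(v)+\sum_{w\sim v}R_w\rho(w)\le\frac32\eps(v)+\frac{b(v)}{d(v)}+b_2(v).$$
In the last step, we substituted $R_w=\rho(v)+\rho(w)+\eps(v,w)$ and used $\rho(w)\le\frac12$.
\end{proof}

\section{Graphs with large minimum degree}\label{sec:mindeg}

Note first that $h\ge1$ and $\sum_vb(v)=n$. Summing the inequalities $2xy\le x^2+y^2$ and $x^2y+xy^2\le x^3+y^3$ over all edges $vw$, with $x=1/d(v)$ and $y=1/d(w)$, gives
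\begin{equation}\label{eq:sums}
\sum_v\frac{b(v)}{d(v)}\le h,\qquad \sum_v\frac{b(v)}{d(v)^2}=\sum_v\frac{b_2(v)}{d(v)}\le h_2.
\end{equation}
By the first of these and Jensen's inequality,
\begin{equation}\label{eq:Bh}
h/e\le B(G)\le h.
\end{equation}
With random graphs in mind, we prove a version of Theorem~\ref{thm:formula} that tolerates vertices of small degree.

\begin{prop}\label{prop:main}
Let $n\ge3$ and $D\ge1$, and let $n_D$ be the number of vertices of degree less than $D$. Put $\kappa=1/\delta$ if $\delta\ge5$, and $\kappa=\log n$ otherwise. Then
$$\log\frac1{P(G)}=B(G)+O\Big(\frac hD+n_D+\kappa\Big).$$
\end{prop}

\begin{proof}
Observe that $h_2\le h/D+n_D$. For the lower bound, we use Lemma~\ref{lem:leaf} at the vertices of degree at least $D$, and $\ell(v)\ge0$ at the others. Together with Lemma~\ref{lem:jensen}, \eqref{eq:foster} and~\eqref{eq:sums}, this gives
$$\log\frac1{P(G)}\ge\sum_v\frac{\ell(v)}{d(v)}-\frac{h_2}2\ge B(G)-n_D-\frac{4h}D-3h_2.$$

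For the upper bound, choose a vertex $v_1$ that lies in as many subtrees as possible. Then $s(G)\le nN(\{v_1\})$, and if $\delta\ge5$, Lemma~\ref{lem:missing} gives $s(G)\le N(\{v_1\})/(1-4/\delta)$. List the other vertices so that each $v_i$ has a neighbour in $U_{i-1}=\{v_1,\dots,v_{i-1}\}$. Since $N(U_n)=\tau(G)$,
\begin{equation}\label{eq:telescope}
\log\frac1{P(G)}\le O(\kappa)+\sum_{i=2}^n q_i,\qquad q_i=\frac{N(U_{i-1})-N(U_i)}{N(U_i)}.
\end{equation}

Fix $i$, and write $v=v_i$ and $d=d(v)$. The numerator of $q_i$ counts the subtrees that contain $U_{i-1}$ but not $v$. By Lemma~\ref{lem:conditional}, those containing at most $d/2$ neighbours of $v$ contribute at most $2^{-d/2}$ to $q_i$.

To count the others, let $W$ be the vertex set of a uniformly random subtree containing $U_i$. Thus $W$ takes each value $W_0\supseteq U_i$ with probability $\tau(G[W_0])/N(U_i)$. Let $X$ be the set of neighbours of $v$ outside $W$, let $k=d-|X|$, and let $\ell_W(v)$ be the leaf probability of $v$ in $G[W]$. Applying~\eqref{eq:leafratio} in $G[W]$, we obtain
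$$q_i\le2^{-d/2}+\Ex\Big(\one_{\{k>d/2\}}\frac{\ell_W(v)}k\Big).$$
Suppose that $k>d/2$. Degrees in $G[W]$ do not exceed those in $G$, and $\rho(w)\ge1/d(w)-1/d(w)^2$. So Lemma~\ref{lem:leaf}, applied to $G[W]$, shows that
$$\ell_W(v)\le\min\big(1,e^{-b(v)+y}\big)\le e^{-b(v)}+y,\qquad y=\frac2d+b_2(v)+\sum_{w\in X}\frac1{d(w)}.$$
As $d/k\le1+2|X|/d$ and $\ell_W(v)\le1$, it follows that
$$\frac{\ell_W(v)}k\le\frac1d\Big(e^{-b(v)}+y+\frac{2|X|}d\Big).$$
Every neighbour $w$ of $v$ either lies in $U_i$ or is adjacent to it, so $\Prob(w\in X)\le1/d(w)$ by Lemma~\ref{lem:conditional}. Taking expectations gives
$$q_i\le\frac{e^{-b(v)}}d+2^{-d/2}+\frac2{d^2}+\frac{2b_2(v)}d+\frac{2b(v)}{d^2}.$$
By~\eqref{eq:sums}, we conclude that $\sum_iq_i\le B(G)+O(h_2)$. In view of~\eqref{eq:telescope}, this completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
For $\delta\ge5$, take $D=\delta$ in Proposition~\ref{prop:main}. The error is $O(h/\delta)$, which is $O(B(G)/\delta)$ by~\eqref{eq:Bh}. For $\delta\le4$, we only need that $\log(1/P(G))=O(h)$. This follows from Lemma~\ref{lem:product}, since $s(G)\le3(s(G)-n)$.
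\end{proof}

It remains to maximise $B(G)$ under a minimum degree condition.

\begin{lemma}\label{lem:maxB}
If $\delta\ge\alpha n$, then $B(G)\le F(\alpha)$.
\end{lemma}

\begin{proof}
Put $a=1/\alpha$ and $u(v)=n/d(v)\in(1,a]$. The average of $u(v)$ over all vertices is $h$. Write $h=x+a(1-x)$, where $0\le x<1$. Bounding $u$ from below on the neighbours of $v$, or from above on the other $n-d(v)$ vertices, we find that
$$b(v)\ge\frac1{u(v)}\qquad\text{and}\qquad b(v)\ge h-a+\frac a{u(v)}.$$
Hence $B(G)$ is at most the average of $g(u(v))$, where
$$g=\min(g_1,g_2),\qquad g_1(u)=ue^{(a-1)x-a/u},\qquad g_2(u)=ue^{-1/u}.$$
The function $g_1$ is convex, $g_1(1)=e^{-h}$, and $g(u)=g_1(u)$ whenever $xu\le1$. We distinguish two cases.
\begin{itemize}
\item If $x\le\alpha$, convexity gives $B(G)\le xg_1(1)+(1-x)g_1(a)=f_\alpha(x)$.
\item If $x>\alpha$, consider $\psi(u)=e^{-\alpha}u-g(u)$. This function is nonnegative on $[1,a]$ because $g\le g_2$, and it is concave on $[1,1/x]$. Therefore $\psi(u)\ge\psi(1)(1-xu)/(1-x)$ on all of $[1,a]$. Set
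$$z=\frac{1-xh}{1-x}=1-(a-1)x=h-(a-1),$$
and note that $z<\alpha$. Averaging over the vertices, we get
$$B(G)\le e^{-\alpha}h-z\big(e^{-\alpha}-e^{-h}\big)=(a-1)e^{-\alpha}+ze^{-z}e^{1-a}.$$
Since $ze^{-z}$ is increasing for $z\le1$, this is at most $(a-1)e^{-\alpha}+\alpha e^{-\alpha}e^{1-a}=f_\alpha(\alpha)$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
The lower bound on $P(G)$ follows from Theorem~\ref{thm:formula} and Lemma~\ref{lem:maxB}, since $B(G)/\delta\le n/\delta^2\le1/(\alpha^2n)$.

For the construction, let $\alpha=\delta/n$, and let $x^*\in[0,\alpha]$ maximise $f_\alpha$. Choose $j\in\{1,\dots,\delta\}$ such that $\delta-j$ is even and $|j-x^*n|\le2$. Take a $(\delta-j)$-regular graph on $n-j$ vertices, and add $j$ vertices that are adjacent to all other vertices. The resulting graph $G$ is connected and has minimum degree $\delta$. With $x=j/n$, the values of $b$ on the two kinds of vertices are
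$$x+1-\frac x\alpha+O(1/n)\qquad\text{and}\qquad x+\frac{1-x}\alpha+O(1/n).$$
Hence $B(G)=(1+O(1/n))f_\alpha(x)$. On $[0,\alpha]$ we have $f_\alpha'=O(\alpha^{-2})$, while $F(\alpha)\ge f_\alpha(0)=1/(e\alpha)$. So $B(G)=(1+O(1/\delta))F(\alpha)$, and Theorem~\ref{thm:formula} applies. The last assertion follows because $F$ is continuous.
\end{proof}

\section{Random graphs}\label{sec:random}

In this section $G=G(n,p)$ and $d=np$, and $m$ denotes the number of edges.

\begin{proof}[Proof of Theorem~\ref{thm:gnp}(i)]
Let $\eta(v)=d(v)/d-1$ and $D=d/2$. Computing means and variances, we see that
\begin{equation}\label{eq:moments}
\sum_v\eta(v)=O_p\big(\sqrt{n/d}\big),\qquad\sum_v\eta(v)^2=O_p(n/d).
\end{equation}
The Chernoff bounds~\cite[Theorem 2.1]{JLR} show that the maximum degree is at most $4d$ with high probability, and that $\Ex\,n_D\le ne^{-d/9}$ for large $n$. In particular, $n_D=O_p(n/d^2)$.

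Now assume that $G$ is connected. We have $h\le n_D+2n/d$. If $d\ge10\log n$, then $\delta\ge d/2$ with high probability, so $\kappa\le2/d$. Otherwise $\kappa\le\log n=O(n/d^2)$. In both cases, Proposition~\ref{prop:main} gives
$$\log(1/P(G))=B(G)+O_p(n/d^2).$$

To estimate $B(G)$, we start from the identity
\begin{equation}\label{eq:beta}
b(v)-1-\eta(v)=-\sum_{w\sim v}\frac{\eta(w)}{d(w)}.
\end{equation}
By the Cauchy--Schwarz inequality,
$$\sum_v\big(b(v)-1-\eta(v)\big)^2\le4d\sum_w\frac{\eta(w)^2}{d(w)}\le8\sum_w\eta(w)^2+4d\,n_D=O_p(n/d).$$
Thus $\sum_v(b(v)-1)^2=O_p(n/d)$. If $d(v)\ge D$, Taylor's theorem yields
$$\frac{e^{-b(v)}}{d(v)}=\frac1{ed}\Big(1-(b(v)-1)-\eta(v)+O\big((b(v)-1)^2+\eta(v)^2\big)\Big).$$
For the other $n_D$ vertices, the same formula holds with an extra error $O(1)$, as $b(v)\le d(v)<d$. We sum over $v$, using $\sum_vb(v)=n$ and~\eqref{eq:moments}. The result is $B(G)=n/(ed)+O_p(n/d^2)$, as required.
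\end{proof}

For the second term, we first estimate $s_{n-1}/s_n$ more precisely. The \emph{nontrivial} Laplacian eigenvalues are those on the vectors with sum zero.

\begin{lemma}\label{lem:second}
Consider a sequence of graphs $H$ with $n$ vertices and average degree $\bar d$, where $\bar d\to\infty$ and $\bar d=o(n)$. Suppose that all nontrivial Laplacian eigenvalues are $(1+o(1))\bar d$, and that $\sum_v(d(v)-\bar d)^2=(1+o(1))n\bar d$. Then
$$\frac{s_{n-1}(H)}{\tau(H)}=\frac n{e\bar d}\Big(1+\frac{2+o(1)}{\bar d}\Big).$$
\end{lemma}

\begin{proof}
The spectral assumption implies, uniformly over all vertices and edges, that $d(v)\sim\bar d$, that $R(v,w)\sim2/\bar d$, and that the eigenvalues in~\eqref{eq:eigen} satisfy $\lambda_i\sim1/\bar d$. Hence $\eps(v)=o(1)$, $\mu(v)=1+o(1)$ and
$$\log\ell(v)=-\mu(v)-\frac{1+o(1)}{2\bar d}.$$
Let $\eta(v)=d(v)/\bar d-1$. Then $\sum_v\eta(v)=0$ and $\|\eta\|^2\sim n/\bar d$ in the Euclidean norm.

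The adjacency matrix $A=\operatorname{diag}(d(v))-L$ satisfies $\|A\|=O(\bar d)$ and $\|A\eta\|=o(\bar d\|\eta\|)$. So~\eqref{eq:beta} shows that $\|b-1-\eta\|=o(\|\eta\|)$. By~\eqref{eq:foster}, we have $\mu(v)=b(v)+\eps(v)+O(1/\bar d)$ and $\|\eps\|^2\le2h\max_v\eps(v)=o(n/\bar d)$. Therefore $\|\mu-1-\eta\|=o(\|\eta\|)$.

Now put $y(v)=\mu(v)-1+\log(1+\eta(v))$, which is uniformly $o(1)$. Foster's theorem gives $\sum_v\mu(v)=n-2$, so
$$\sum_vy(v)=-\Big(\frac12+o(1)\Big)\frac n{\bar d},\qquad\sum_vy(v)^2=(4+o(1))\frac n{\bar d}.$$
By~\eqref{eq:leafratio},
$$\frac{s_{n-1}(H)}{\tau(H)}=\frac{e^{-(1+o(1))/(2\bar d)}}{e\bar d}\sum_ve^{-y(v)}=\frac n{e\bar d}\Big(1-\frac1{2\bar d}+\frac1{2\bar d}+\frac{2+o(1)}{\bar d}\Big).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gnp}(ii)]
With high probability, $G$ satisfies the hypotheses of Lemma~\ref{lem:second}, and $\bar d=d(1+o(1/d))$. Indeed, the matrix Bernstein inequality~\cite[Theorem 1.4]{Tro} gives $\|L-\Ex L\|=O(\sqrt{d\log n})=o(d)$, and all nontrivial eigenvalues of $\Ex L$ equal $d$. The sum $\sum_v(d(v)-(n-1)p)^2$ has mean $(1+o(1))nd$ and variance $O(nd^2)$. The estimate for $\bar d$ follows from~\eqref{eq:moments}. We fix a graph with these properties.

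Let $j=\lceil\log n\rceil=o(d)$ and $K=16e^3$. Call a set $M\subseteq V$ \emph{thin} if $|M|<Kn/d$ and every vertex has fewer than $j$ neighbours in $M$. Subsets of thin sets are thin. We claim that, uniformly over thin sets $M$,
\begin{equation}\label{eq:thin}
\sum_{v\notin M}\tau(G-M-v)=\gamma\big(1+o(1/d)\big)\,\tau(G-M),\qquad\gamma=\frac n{ed}\Big(1+\frac2d\Big).
\end{equation}
To see this, we check the hypotheses of Lemma~\ref{lem:second} for $G-M$.
\begin{itemize}
\item Its Laplacian differs from a principal submatrix of $L$ by a diagonal matrix of norm less than $j$. So its nontrivial eigenvalues are $(1+o(1))d$. In particular, $G-M$ is connected and has minimum degree at least $d/2$.
\item With $t=|M|/n=O(1/d)$, it has $n(1-t)$ vertices and $m(1-(2+o(1))t)$ edges. So its average degree is $\bar d+O(1)$, and the ratio of its order to its average degree is $(n/d)(1+o(1/d))$.
\item Deleting $M$ changes the vector $(d(v)-\bar d)_v$ by a vector of squared norm at most $j\sum_{u\in M}d(u)+\sum_{u\in M}(d(u)-\bar d)^2=o(nd)$. So the condition on the degrees is preserved.
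\end{itemize}
This proves~\eqref{eq:thin}.

\medskip

For $0<x\le1$, let $M$ be the set of vertices missed by the random subtree of Lemma~\ref{lem:missing}. Sets $X$ with $|X|<j$ are thin, and conditionally on $X\subseteq M$, the subtree has the corresponding distribution in $G-X$. Applying Lemma~\ref{lem:missing} $j$ times, we get $\Prob(X\subseteq M)\le(8x/d)^j$ whenever $|X|=j$.

All degrees are at most $2d$, so the probability that some vertex has at least $j$ neighbours in $M$ is at most $n(16x)^j/j!$. Moreover, $Kn/d\ge2j$, so Markov's inequality for $\binom{|M|}j$ gives $\Prob(|M|\ge Kn/d)\le(16x/K)^j$. For large $n$, it follows that
\begin{equation}\label{eq:notthin}
\Prob(M\text{ is not thin})\le2xn^{-3}.
\end{equation}

Finally, let $Z(x)=\sum_{M}x^{|M|}\tau(G-M)$, where the graph with no vertices has no spanning tree. Then $Z(0)=\tau(G)$, $Z(1)=s(G)$ and
$$Z'(x)=\sum_Mx^{|M|}\sum_{v\notin M}\tau(G-M-v).$$
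By~\eqref{eq:thin} and~\eqref{eq:notthin}, the thin sets contribute $\gamma(1+o(1/d))Z(x)$. If $M$ is not thin, then neither is $M\cup\{v\}$. So the other sets contribute at most $(n/x)\cdot2xn^{-3}Z(x)$, which is $o(\gamma/d)Z(x)$. Thus $Z'(x)/Z(x)=\gamma(1+o(1/d))$ uniformly in $x$, and integration over $[0,1]$ completes the proof.
\end{proof}

\section{Corollaries and final remarks}

In a regular graph, $b(v)=1$ for all $v$. Theorem~\ref{thm:formula} therefore shows that the structure of the graph hardly matters.

\begin{cor}
Every connected $d$-regular graph $G$ with $n$ vertices satisfies
$$\log\frac1{P(G)}=\frac n{ed}+O\Big(\frac n{d^2}\Big).$$
In particular, $P(G)\sim e^{-n/(ed)}$ if $d/\sqrt n\to\infty$.
\end{cor}

The next corollary was proved in~\cite{Wag} for $p_\infty>0$, and proposed there for $p_\infty=0$.

\begin{cor}
If $p\to p_\infty\in[0,1)$ and $\liminf\sqrt n\,p>0$, then
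$$\sqrt p\,\Big(\log s(G(n,p))-\log(n^{n-2}p^{n-1})+\frac{1-p}p-\frac1{ep}\Big)\overset{d}{\to}N\big(0,2(1-p_\infty)\big).$$
\end{cor}

\begin{proof}
Under these assumptions, Janson~\cite{Jan} proved the same statement with $\tau$ in place of $s$ and without the term $1/(ep)$. By Theorem~\ref{thm:gnp}(i), the two expressions differ by $O_p(n^{-1}p^{-3/2})=o_p(1)$.
\end{proof}

Chin et al.~\cite{CGMV} conjectured that $P(G)\to0$ for connected graphs with $O(n^{2-\epsilon})$ edges. Wagner~\cite{Wag} disproved this with two cliques joined by a long path. That example has minimum degree $2$, and the conjecture is true as soon as the minimum degree is larger.

\begin{cor}
There is an absolute constant $c>0$ such that every connected graph with $n$ vertices, $m$ edges and $\delta\ge3$ satisfies $P(G)\le e^{-cn^2/m}$.
\end{cor}

\begin{proof}
Let $\Lambda=\sum_v\ell(v)$. Call a vertex \emph{straight} in a spanning tree $T$ if it and all its $T$-neighbours have degree $2$ in $T$. If $T$ has $k$ leaves, then at most $2k$ vertices have degree other than $2$, and their degrees sum to at most $4k$. So at least $n-6k$ vertices are straight.

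Let $v$ be straight, and let $vw$ be one of the $d(v)-2\ge d(v)/3$ edges at $v$ outside $T$. Let $z$ be the successor of $v$ on the path from $v$ to $w$ in $T$. Then $T'=T+vw-vz$ is a spanning tree in which $z$ is a leaf. The triple $(T',z,v)$ determines $(T,v,w)$, since $vw$ is the other edge at $v$ on the cycle of $T'+vz$. Counting these triples with weight $1/d(v)$ gives
$$\frac{n-6\Lambda}3\le\sum_z\ell(z)b(z).$$
By Lemma~\ref{lem:leaf}, $\ell(z)b(z)^2$ is bounded. So the right-hand side is $O(\sqrt{n\Lambda})$ by the Cauchy--Schwarz inequality, and hence $\Lambda=\Omega(n)$. Now Lemma~\ref{lem:jensen} and the Cauchy--Schwarz inequality yield
$$\log\frac1{P(G)}\ge\frac12\sum_v\frac{\ell(v)}{d(v)}\ge\frac{\Lambda^2}{4m}.\qedhere$$
\end{proof}

The graphs that are asymptotically extremal in Theorem~\ref{thm:optimal} change with $\alpha$. The derivative $f_\alpha'$ is a positive multiple of a decreasing linear function, so the maximum is easy to locate. Numerically, it is at $x=\alpha$ for $\alpha\le0.41$, which gives a clique joined to an independent set. It is at $x=0$ for $\alpha\ge0.59$, where regular graphs are asymptotically extremal and $F(\alpha)=1/(e\alpha)$. We have not determined the exact minimisers of $P(G)$ for given $n$ and $\delta$, nor the second term in Theorem~\ref{thm:gnp} when $np=O(\log n)$.

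\begin{thebibliography}{99}

\bibitem{CJW} S.~Cambie, J.~Jooken and S.~Wagner, On the extrema of the mean subtree order of graphs, arXiv:2508.20593.

\bibitem{CJLM} J.~Chen, X.~Jin, Z.~Li and H.~Ma, Subtree counts and the maximum mean subtree order, arXiv:2609.14355.

\bibitem{CGMV} A.~J. Chin, G.~Gordon, K.~J. MacPhee and C.~Vincent, Subtrees of graphs, \emph{J. Graph Theory} 89 (2018), 413--438.

\bibitem{HNT} J.~Hladk\'y, A.~Nachmias and T.~Tran, The local limit of the uniform spanning tree on dense graphs, \emph{J. Stat. Phys.} 173 (2018), 502--545.

\bibitem{HKPV} J.~B. Hough, M.~Krishnapur, Y.~Peres and B.~Vir\'ag, Determinantal processes and independence, \emph{Probab. Surv.} 3 (2006), 206--229.

\bibitem{Jam} R.~E. Jamison, On the average number of nodes in a subtree of a tree, \emph{J. Combin. Theory Ser. B} 35 (1983), 207--223.

\bibitem{Jan} S.~Janson, The numbers of spanning trees, Hamilton cycles and perfect matchings in a random graph, \emph{Combin. Probab. Comput.} 3 (1994), 97--126.

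\bibitem{JLR} S.~Janson, T.~{\L}uczak and A.~Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem{LP} R.~Lyons and Y.~Peres, \emph{Probability on Trees and Networks}, Cambridge University Press, 2016.

\bibitem{MP} A.~M\'esz\'aros and Y.~Peled, Product approximations for uniform spanning trees and determinantal processes, arXiv:2610.11554.

\bibitem{NP} A.~Nachmias and Y.~Peres, The local limit of uniform spanning trees, \emph{Probab. Theory Related Fields} 182 (2022), 1133--1161.

\bibitem{Tro} J.~A. Tropp, User-friendly tail bounds for sums of random matrices, \emph{Found. Comput. Math.} 12 (2012), 389--434.

\bibitem{Wag} S.~Wagner, On the probability that a random subtree is spanning, \emph{J. Graph Theory} 98 (2021), 195--215; arXiv:1910.07349.

\bibitem{WW} S.~Wagner and R.~Wang, The distribution of subtrees in dense graphs and the roots of the subtree polynomial, arXiv:2605.03583.

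\end{thebibliography}

\end{document}
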